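\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Bool}{\mathcal{B}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\last}{\mathrm{last}}

\title{Minimising Quantifier Alternation for Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We ask how few quantifier alternations an interpolant for two given first-order sentences can have. For the guarded fragment, and more generally for the guarded negation fragment, we prove that this number is computable. For every $n$ one can decide whether there is an interpolant in $\Sigma_n$, in $\Pi_n$, or in the Boolean closure of $\Sigma_n$. The proof uses Kruskal's tree theorem to compress all obstructions at a given level into one finite graph.

The first Boolean level corresponds exactly to local refutations, so their existence is decidable too. For effectively propositional sentences we show that the existence of a local refutation is \textsc{coNExpTime}-complete, and that locality has a non-elementary price. Some pairs of size $O(k)$ have both a refutation of constant length and a local refutation, yet the length of every local refutation is at least a tower of $k$ twos.
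\end{abstract}

\section{Introduction}

Interpolants supply model checkers with candidate invariants~\cite{McM03}, and for programs over unbounded data these candidates need quantifiers. A well-developed way to obtain them is to restrict a theorem prover to \emph{local} proofs, in which no inference mixes the private symbols of the two input formulas~\cite{JM06,McM08,KV09}. Gleiss, Kov\'acs and Suda~\cite{GKS} extract an interpolant of linear size from every local refutation. Like Hoder, Kov\'acs and Voronkov~\cite{HKV12}, they also optimise it with respect to measures such as the number of quantifiers.

These methods presuppose a local refutation, and they optimise only among the interpolants contained in it. A local refutation by clauses yields a Boolean combination of universal sentences. However, Kov\'acs and Voronkov~\cite{KV17} showed that interpolants may need arbitrarily many quantifier alternations. Two questions therefore come before extraction. How many alternations does a given pair of formulas need? And when does a local refutation exist, and at what cost?

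We answer the first question, and decide the existence of local refutations, for two standard decidable settings. One is guarded logic, which contains the usual modal logics and many description logics. The other is effectively propositional logic (EPR), where we also determine the cost.

The guarded case is the main result. If an interpolant of a given level exists, enumeration finds it, so the difficulty is to certify that none exists. We describe the obstructions as graphs carrying a tower of simulations. We then show that one finite graph contains an image of every obstruction.

\smallskip\noindent{\bf Contributions.}
\begin{itemize}
\item Given guarded sentences $A,B$ and $n\ge1$, it is decidable whether they have an interpolant in $\Sigma_n$, in $\Pi_n$, or in the Boolean closure of $\Sigma_n$ (Theorem~\ref{thm:main}). An interpolant with the fewest alternations can be computed. In particular, the position of a guarded sentence in the prefix hierarchy is computable. All this extends to guarded negation (Theorem~\ref{thm:gn}).
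\item The existence of a local refutation is decidable for these fragments. For EPR it is \textsc{coNExpTime}-complete, and the least alternation level is again computable (Theorem~\ref{thm:epr}).
\item In EPR, local refutations and alternation-free interpolants can require non-elementary size even when they exist. For interpolants we match the height of the tower up to a constant factor (Theorems~\ref{thm:epr} and~\ref{thm:tower}).
\end{itemize}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:guarded} proves the main theorem, and Section~\ref{sec:local} treats local proofs and EPR. Earlier work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Formulas.}
We use first-order logic with equality, over nonempty domains. The class $\Sigma_0=\Pi_0$ consists of the quantifier-free formulas. A $\Sigma_{n+1}$ formula is $\exists\bar x\,\varphi$ with $\varphi\in\Pi_n$, where $\bar x$ may be empty, and $\Pi_{n+1}$ is defined dually. We write $\Bool_n$ for the Boolean combinations of $\Sigma_n$ formulas, and call sentences in $\Bool_1$ \emph{alternation-free}. Up to equivalence, all these classes are closed under $\land$ and $\lor$. We put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

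\paragraph{\bf Interpolation.}
Fix two sentences $A$ and $B$, the two \emph{sides}. The non-logical symbols occurring in both are \emph{global} and form the signature $\sigma$. The others are \emph{local}.

\begin{definition}
An \emph{interpolant} for $A,B$ is a $\sigma$-sentence $I$ such that $A\vDash I$ and $I\land B$ is unsatisfiable.
\end{definition}

Our $B$ is thus the $\neg B$ of~\cite{GKS}. By Craig's theorem~\cite{Craig}, an interpolant exists exactly when $A\land B$ is unsatisfiable. A \emph{conservative rewriting} replaces a side by a sentence with fresh local symbols, whose models reduce to exactly the models of the old side. It does not change the set of interpolants.

Write $M\Rrightarrow_n N$ if every $\Sigma_n$ sentence over $\sigma$ that is true in $M$ is true in $N$. The following fact is standard.

\begin{lemma}\label{lem:compact}
There is no $\Sigma_n$ interpolant if and only if $M\Rrightarrow_nN$ for some $M\vDash A$ and $N\vDash B$. There is no $\Bool_n$ interpolant if and only if $M\Rrightarrow_nN$ and $N\Rrightarrow_nM$ for some such $M,N$.
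\end{lemma}
\begin{proof}
Such a pair clearly excludes an interpolant. Suppose there is no such pair. Then for all $M\vDash A$ and $N\vDash B$, some sentence of the class is true in $M$ and false in $N$. By compactness, each $M$ satisfies a finite conjunction of these sentences that is inconsistent with $B$. By compactness again, $A$ entails a finite disjunction of such conjunctions.\qed
\end{proof}

\paragraph{\bf Local proofs.}
Clauses are read as universal sentences. Let $\mathcal C_A$ and $\mathcal C_B$ be clause sets obtained from $A$ and $B$ by conservative rewriting, such as Skolemisation.

\begin{definition}
A \emph{local refutation} is a derivation of the empty clause from $\mathcal C_A\cup\mathcal C_B$ by sound inferences between clauses. Each inference must use only symbols of $\mathcal C_A$, or only symbols of $\mathcal C_B$.
\end{definition}

As in~\cite{GKS}, every sound inference is permitted. Our lower bound therefore applies to every clausal calculus.

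\begin{theorem}[\cite{GKS}]\label{thm:gks}
If a local refutation has $s$ clauses, then some interpolant is a Boolean combination of at most $s$ clauses over $\sigma$.
\end{theorem}

\paragraph{\bf Combinatorial tools.}
A quasi-order $\preceq$ is a \emph{well-quasi-order} (wqo) if every infinite sequence $q_1,q_2,\dots$ has $q_i\preceq q_k$ for some $i<k$. Every subset $X$ of a wqo has a finite subset $F$ such that each member of $X$ lies above a member of $F$.

We use Kruskal's theorem~\cite{Kruskal} in the following form. Every infinite sequence of finite rooted trees with node labels in a wqo contains trees $T_i,T_k$ with $i<k$, and a map $g\colon T_i\to T_k$ that preserves the ancestor relation and satisfies $\mathrm{label}(x)\preceq\mathrm{label}(g(x))$ for all $x$.

We use Ramsey's theorem~\cite{Ramsey} with the bound of Erd\H{o}s and Rado~\cite{ER}. For $s\ge k$ there is $R\le\exp_{O(k)}(q+s)$ such that every $q$-colouring of the $k$-subsets of an $R$-element set is constant on the $k$-subsets of some $s$-element set.

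\section{Interpolants of Bounded Alternation}\label{sec:guarded}

A formula without function symbols or constants is \emph{guarded}~\cite{ABN} if all its quantifiers occur in the form $\exists\bar y(\alpha\land\varphi)$ or $\forall\bar y(\alpha\to\varphi)$, where the atom $\alpha$ contains all free variables of $\varphi$. In this section $A$ and $B$ are guarded and $n\ge1$ is fixed. Interpolants are not required to be guarded.

\begin{example}
Guarded pairs reach every level of the hierarchy, by a familiar argument~\cite{CH}. Let $\varphi_1(x)=\exists y\,E(x,y)$ and $\varphi_{j+1}(x)=\exists y(E(x,y)\land\neg\varphi_j(y))$. Take $A=\exists x(R(x)\land\varphi_n(x))$ and $B=\neg A$, so that $A$ is a $\Sigma_n$ interpolant.

Let $s_1$ be a single node and $t_1$ a root with infinitely many leaves. Below the root of $s_{j+1}$ put infinitely many copies of $t_j$. Below the root of $t_{j+1}$ put infinitely many copies of both $s_j$ and $t_j$. With $R$ marking the root, $t_n\vDash A$, $s_n\vDash B$ and $s_n\Rrightarrow_nt_n$. Hence there is no $\Pi_n$ interpolant.
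\end{example}

\subsection{Describing obstructions by frames}

We first apply a standard conservative rewriting, as in~\cite{Graedel}. Pass to negation normal form. Name each quantified subformula $\varphi(\bar z)$ by a fresh atom $P_\varphi(\bar z)$, and assert that the name implies the subformula. For an existential subformula this assertion is guarded by $P_\varphi$, and for a universal one by its original guard. Each side becomes a conjunction of sentences
\[
\text{(U)}\quad\forall\bar x\,(\alpha\to\psi(\bar x)),\qquad\qquad
\text{(E)}\quad\forall\bar x\,(\alpha\to\exists\bar y\,\psi(\bar x,\bar y)).
\]
Here $\psi$ is quantifier-free, and $\alpha$ is an atom whose variables are $\bar x$. If $\bar x$ is empty, $\alpha$ may be $\top$. We add the conjunct $\top\to\exists y\,(y=y)$ to both sides. Let $w$ bound the number of variables in a conjunct, and fix a set of $2w$ \emph{names}.

\begin{definition}
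A \emph{bag} of a side is a structure for the signature of that side which satisfies its (U)-conjuncts, and whose universe is a possibly empty set of at most $w$ names. Its \emph{view} is its $\sigma$-reduct, including the universe.

Two bags of the same side are \emph{compatible} if they agree on all atoms over their common names, including nullary atoms.

A \emph{task} of a bag consists of an (E)-conjunct of its side and a tuple $\bar a$ that satisfies $\alpha$ in the bag. A bag \emph{fulfils} this task if it contains $\bar a$ and satisfies $\exists\bar y\,\psi(\bar a,\bar y)$.
\end{definition}

There are finitely many bags, and they can be computed.

\begin{definition}
A \emph{frame} is a possibly infinite directed graph $(V,\to)$ with a bag $\lambda(u)$ at every node $u$, together with binary relations $\le_1,\dots,\le_n$ on $V$, such that:
\begin{enumerate}
\item[(F1)] if $u\to u'$, then $\lambda(u)$ and $\lambda(u')$ are compatible bags of the same side;
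\item[(F2)] every task of $\lambda(u)$ is fulfilled by $\lambda(u')$ for some $u'$ with $u\to u'$;
\item[(F3)] if $u\le_jv$, then $\lambda(u)$ and $\lambda(v)$ have the same view;
\item[(F4)] if $u\le_{j+1}v$, then $v\le_ju$;
\item[(F5)] if $u\le_jv$ and $u\to u'$, then there is $v'$ with $v\to v'$ and $u'\le_jv'$.
\end{enumerate}
A \emph{witness} is a pair $u\le_nv$ in which $\lambda(u)$ is an empty bag of $A$ and $\lambda(v)$ is an empty bag of $B$. It is \emph{two-sided} if also $v\le_nu$.
\end{definition}

\begin{lemma}\label{lem:frames}
There is no $\Sigma_n$ interpolant if and only if some frame has a witness. There is no $\Bool_n$ interpolant if and only if some frame has a two-sided witness.
\end{lemma}
\begin{proof}
\emph{From models to frames.} Take $M,N$ from Lemma~\ref{lem:compact}. Passing to elementary extensions, we may assume that they are $\omega$-saturated.

The nodes are the triples $(K,b,\iota)$, where $K$ is $M$ or $N$, $b$ is a bag of the side of $K$, and $\iota$ embeds $b$ into $K$. The label of such a node is $b$. Put $(K,b,\iota)\to(K,b',\iota')$ whenever $\iota$ and $\iota'$ agree on common names. Then (F1) holds.

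For (F2), choose values for $\bar y$ in $K$. Keep the names $\bar a$, give names from outside $b$ to those values that are not in $\iota(\bar a)$, and pull back the structure of $K$. The result is a bag because the (U)-conjuncts are universal.

Put $(K,b,\iota)\le_j(K',b',\iota')$ if $b$ and $b'$ have the same universe and every $\Sigma_j$ formula over $\sigma$ that is true of $\iota$ in $K$ is true of $\iota'$ in $K'$. Conditions (F3) and (F4) hold because $\Sigma_0\subseteq\Sigma_j$ and $\Pi_j\subseteq\Sigma_{j+1}$.

For (F5), let $\kappa$ be the embedding at a successor of the first node. The class $\Sigma_j$ is closed under conjunction and existential quantification. By saturation there is therefore $\kappa'$ in $K'$ such that every $\Sigma_j$ formula over $\sigma$ true of $(\iota,\kappa)$ is true of $(\iota',\kappa')$. In particular, $\kappa'$ is injective and agrees with $\iota'$ on common names. Pulling back along $\kappa'$ gives the required successor.

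The empty embeddings into $M$ and $N$ form a witness. It is two-sided if $N\Rrightarrow_nM$.

\emph{From frames to models.} Unfold the graph from a node $u$ into a tree $T_u$, taking countably many copies of every edge. Build a structure $M_u$ from the disjoint union of the bags of $T_u$ by identifying equal names in adjacent nodes. An atom holds in $M_u$ if it holds in some bag.

The nodes containing a given element form a connected subtree. So a tuple lying in two bags lies in all bags between them, and by (F1) every bag is an induced substructure of $M_u$. A tuple that satisfies a guard lies in a single bag. Hence $M_u$ satisfies the (U)-conjuncts of its side, and by (F2) it satisfies the (E)-conjuncts. In particular it is nonempty.

Call a finite subtree $Y$ \emph{initial} if it contains the root. If a tuple of elements from bags of $Y$ lies in a bag outside $Y$, then it also lies in the nearest bag of $Y$. So the $\sigma$-structure induced on the elements of $Y$ depends only on the tree $Y$ and its views. Consequently, a view-preserving isomorphism $f$ between initial subtrees of $T_u$ and $T_v$ induces a partial $\sigma$-isomorphism $\hat f$ from $M_u$ to $M_v$.

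We claim that if moreover $y\le_jf(y)$ for all $y$ in the domain of $f$, then $\hat f$ preserves $\Sigma_j$ formulas over $\sigma$. For $j=0$ we impose no extra condition, and the claim holds.

Let $j\ge1$, and let $\exists\bar x\,\varphi$ with $\varphi\in\Pi_{j-1}$ hold in $M_u$ at parameters from the domain of $\hat f$. Extend $f$ one node at a time until $\hat f$ covers suitable values for $\bar x$. Each step is possible by (F5) and (F3), using a copy of the edge that is not yet in the range of $f$. By (F4), the inverse of the extended map satisfies the hypothesis for $j-1$. By induction it preserves $\Sigma_{j-1}$ formulas. So $\hat f$ preserves $\varphi$, which proves the claim.

For a witness $u\le_nv$, apply the claim to the map between the two roots. It gives $M_u\Rrightarrow_nM_v$, and a two-sided witness also gives $M_v\Rrightarrow_nM_u$. Lemma~\ref{lem:compact} completes the proof.\qed
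\end{proof}

\subsection{Forbidden patterns}

It remains to show that finite frames suffice. The obstacle is that the relations $\le_j$ feed one another. A successor of $v$ must be copied back to $u$, the copy must be copied forward again, and so on. We control this process by studying which finite trees of inequalities can occur at all.

Call a frame \emph{ordered} if every $\le_j$ is reflexive and transitive, and ${\le_{j+1}}\subseteq{\le_j}$. Every frame becomes ordered if each $\le_j$ is replaced by the reflexive transitive closure of $\bigcup_{l\ge j}{\le_l}$. This preserves (F3)--(F5) and all witnesses. Ordered frames are the models of a first-order theory, so compactness applies to them.

\begin{definition}
A \emph{pattern} is a finite rooted tree whose nodes are labelled by bags and whose edges carry \emph{levels} in $\{1,\dots,n\}$. A \emph{realisation} is a label-preserving map $\rho$ into an ordered frame such that $\rho(s)\le_j\rho(t)$ whenever $t$ is a child of $s$ by an edge of level $j$.
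\end{definition}

For nodes $s,t$ of a pattern, write $s\sqsubseteq_jt$ if there is a walk from $s$ to $t$ that descends only along edges of level at least $j$ and ascends only along edges of level greater than $j$. The empty walk is allowed. These relations are quasi-orders, and $s\sqsubseteq_{j+1}t$ implies both $s\sqsubseteq_jt$ and $t\sqsubseteq_js$.

\begin{definition}
A \emph{fold} of a pattern $P$ into a pattern $Q$ is a label-preserving map $\phi$ on nodes such that $\phi(s)\sqsubseteq_j\phi(t)$ whenever $t$ is a child of $s$ by an edge of level $j$. We write $P\preceq Q$ if a fold exists.
\end{definition}

By the properties just noted, a fold preserves every $\sqsubseteq_j$. Hence folds compose, and $\preceq$ is a quasi-order.

\begin{lemma}\label{lem:wqo}
Patterns are well-quasi-ordered by $\preceq$.
\end{lemma}
\begin{proof}
We prove this for the patterns whose levels are all at least $j$, by downward induction on $j$. For $j=n+1$ these are single nodes, of which there are finitely many.

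Let $j\le n$. Deleting the edges of level $j$ splits a pattern into components, which are patterns with all levels greater than $j$. Contracting each component gives a rooted tree labelled by components. By induction, these labels come from a wqo.

Given an infinite sequence of patterns, Kruskal's theorem yields $P_i,P_k$ with $i<k$ and an ancestor-preserving map $g$ between their components such that $C\preceq g(C)$ for every component $C$ of $P_i$. Let $\phi$ be the union of these folds. It respects the edges inside components.

Consider an edge of level $j$ from $s\in C$ to $t\in C'$. Then $g(C)$ is an ancestor of $g(C')$. So there is a walk from $\phi(s)$ to $\phi(t)$ that moves inside components, on levels greater than $j$, and otherwise descends along edges of level $j$. Thus $\phi(s)\sqsubseteq_j\phi(t)$, and $P_i\preceq P_k$.\qed
\end{proof}

We can therefore fix a finite set $\mathcal F$ of unrealisable patterns such that every unrealisable pattern admits a fold from some member of $\mathcal F$. The algorithm will not need to know $\mathcal F$.

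\subsection{A finite universal frame}

For $P\in\mathcal F$ and a node $t$ of $P$, let $P_t$ be the subtree rooted at $t$. A node $u$ of an ordered frame \emph{satisfies} $P_t$ if some realisation of $P_t$ in that frame sends $t$ to $u$.

\begin{definition}
The \emph{type} $\tp(u)$ consists of the bag $\lambda(u)$ and the set of all triples $(P,t,j)$ such that $P\in\mathcal F$, $t$ is a node of $P$, and $u\le_jv$ for some $v$ that satisfies $P_t$.

Let $H$ be the finite set of all types of nodes of ordered frames, each labelled by its bag. Put $h\mathrel{R_j}g$ if some ordered frame has nodes $u\le_jv$ with $\tp(u)=h$ and $\tp(v)=g$.
\end{definition}

Different pairs in $R_j$ may come from different frames. The next lemma says that they can nevertheless be glued along any tree.

\begin{lemma}\label{lem:glue}
Let $Q$ be a pattern and $\tau\colon Q\to H$ a label-preserving map. Suppose that $\tau(q)\mathrel{R_j}\tau(q')$ whenever $q'$ is a child of $q$ by an edge of level $j$. Then $Q$ is realisable.
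\end{lemma}
\begin{proof}
We first show:
\begin{equation}\label{eq:back}
\text{if } q\sqsubseteq_jq' \text{ and } (P,t,j)\in\tau(q'), \text{ then } (P,t,j)\in\tau(q).
\end{equation}
It suffices to consider one step of the walk. If it descends along an edge of level $l\ge j$, then some ordered frame has nodes $u\le_lu'$ of types $\tau(q)$ and $\tau(q')$. If it ascends along an edge of level $l>j$, there are such nodes with $u'\le_lu$. In both cases $u\le_ju'$, and (\ref{eq:back}) follows by transitivity.

Suppose now that $Q$ is unrealisable, and let $\phi$ fold some $P\in\mathcal F$ into $Q$. We show, by induction from the leaves of $P$, that every node $u$ of type $\tau(\phi(s))$, in any ordered frame, satisfies $P_s$.

The node $u$ has the same label as $s$. Let $t$ be a child of $s$ by an edge of level $j$. By induction and reflexivity, $(P,t,j)\in\tau(\phi(t))$. By (\ref{eq:back}) this triple belongs to $\tau(\phi(s))=\tp(u)$. So $u\le_jv$ for some $v$ that satisfies $P_t$. Combining these realisations over all children $t$ shows that $u$ satisfies $P_s$.

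Every type in $H$ is the type of some node. Taking $s$ to be the root, we find that $P$ is realisable, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:universal}
There is an edge relation on $H$ that makes $H$, with the relations $R_1,\dots,R_n$, a frame. Consequently, if some frame has a witness, then a finite frame has one. The same holds for two-sided witnesses.
\end{theorem}
\begin{proof}
Conditions (F3) and (F4) are inherited from the frames that define the $R_j$. We add edges for every $h\in H$ and every task of its bag.

Let $U$ be the tree of all finite sequences $h_0,j_1,h_1,\dots,j_m,h_m$ with $h_0=h$ and $h_{i-1}\mathrel{R_{j_i}}h_i$. For such a sequence $t$ put $\last(t)=h_m$. Label $t$ by the bag of $h_m$, and give the edge into $t$ the level $j_m$. By Lemma~\ref{lem:glue} with $\tau=\last$, every finite subtree of $U$ is realisable. By compactness, all of $U$ has a realisation $\rho$ in a single ordered frame.

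In that frame we choose a successor $c(t)$ of $\rho(t)$ for every $t\in U$. At the root, use (F2) to choose one that fulfils the given task. If $t$ is a child of $s$ by an edge of level $j$, use (F5) to choose $c(t)$ with $c(s)\le_jc(t)$. Now add to $H$ the edges
\[
\last(t)\;\to\;\tp(c(t))\qquad(t\in U).
\]
Each of them satisfies (F1), because $\last(t)$ and $\rho(t)$ carry the same bag. The edge coming from the root fulfils the task, so (F2) holds once all tasks have been treated.

For (F5), take an added edge $\last(s)\to\tp(c(s))$, and suppose that $\last(s)\mathrel{R_j}g$. Then $t=s,j,g$ is a child of $s$ in $U$. So the edge $g\to\tp(c(t))$ was added as well, and $c(s)\le_jc(t)$ gives $\tp(c(s))\mathrel{R_j}\tp(c(t))$.

Finally, on any ordered frame, $\tp$ preserves labels and maps $\le_j$ into $R_j$. It therefore maps witnesses to witnesses, and two-sided ones to two-sided ones.\qed
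\end{proof}

\begin{theorem}\label{thm:main}
Given guarded sentences $A,B$, a number $n\ge1$ and $\Gamma\in\{\Sigma_n,\Pi_n,\Bool_n\}$, one can decide whether $A,B$ have an interpolant in $\Gamma$, and compute one if they do.
\end{theorem}
\begin{proof}
The case $\Pi_n$ reduces to $\Sigma_n$ by swapping the sides and negating the interpolant. For $\Sigma_n$ and $\Bool_n$, run two searches in parallel:
\begin{enumerate}
\item Enumerate the $\sigma$-sentences $I\in\Gamma$ together with first-order proofs. Return $I$ once $A\to I$ and $I\to\neg B$ have been proved.
\item Enumerate the finite frames. Answer ``no'' on finding a witness, which must be two-sided if $\Gamma=\Bool_n$.
\end{enumerate}
If an interpolant in $\Gamma$ exists, the first search succeeds, and the second does not by Lemma~\ref{lem:frames}. Otherwise the second succeeds, by Lemma~\ref{lem:frames} and Theorem~\ref{thm:universal}.\qed
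\end{proof}

\begin{corollary}\label{cor:least}
If $A,B$ are guarded and $A\land B$ is unsatisfiable, one can compute an interpolant with the fewest quantifier alternations. It is decidable whether a guarded sentence is equivalent to a sentence over its signature in $\Sigma_n$, in $\Pi_n$, or in $\Bool_n$.
\end{corollary}
\begin{proof}
For the first claim, test the levels in increasing order. Craig's theorem ensures termination. For the second, take $B=\neg A$.\qed
\end{proof}

\subsection{Guarded negation}

The guarded negation fragment~\cite{BCS} is generated from relational atoms and equalities by $\land$, $\lor$, $\exists$ and the construct $\alpha\land\neg\varphi$. Here $\alpha$ is an atom, or $\top$, that contains all free variables of $\varphi$. This fragment expresses all guarded sentences as well as unguarded conjunctive queries.

\begin{theorem}\label{thm:gn}
Theorem~\ref{thm:main} and Corollary~\ref{cor:least} hold for sentences with guarded negation.
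\end{theorem}
\begin{proof}
Name every subformula $\nu=\alpha\land\neg\varphi$ by a fresh atom $P_\nu(\bar x)$, where $\bar x$ lists the variables of $\alpha$. Let $\varphi^*$ be the existential positive formula obtained from $\varphi$ by replacing its maximal subformulas of this kind by their names. The side $A$ is conservatively rewritten to $A^*$ together with
\[
\forall\bar x(P_\nu\to\alpha),\qquad\forall\bar x(\alpha\to P_\nu\lor\varphi^*),\qquad\neg\exists\bar x(P_\nu\land\varphi^*),
\]
and likewise for $B$. The first two kinds of sentence, and $A^*$, can be put in the forms (U) and (E). After distributing and eliminating equalities, the third becomes a conjunction of sentences $\neg\exists\bar z\,q$, where $q$ is a nonempty set of relational atoms, read conjunctively.

For each such $q$, each nonempty $p\subseteq q$ and each $Z\subseteq\mathrm{var}(p)$, add a local atom $D_{p,Z}$ with arguments $Z$. Its intended meaning is $p$ with the variables outside $Z$ existentially quantified. Require bags to satisfy also the universal closures of
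\begin{gather*}
\beta\to D_{\{\beta\},\mathrm{var}(\beta)}\quad(\beta\in q),\qquad D_{p,Z}\to D_{p,Z'}\quad(Z'\subseteq Z),\qquad\neg D_{q,\emptyset},\\
D_{p,Z}\land D_{p',Z'}\to D_{p\cup p',Z\cup Z'}\quad(\mathrm{var}(p)\cap\mathrm{var}(p')\subseteq Z\cap Z').
\end{gather*}
These hold in every model of the side under the intended meaning. So the first half of the proof of Lemma~\ref{lem:frames} is unchanged. For the second half we must check that $q$ has no match in $M_u$.

Suppose it has one. Assign each atom of $q$ to a node of $T_u$ whose bag makes it true. For a node $t$, let $p_t$ consist of the atoms assigned to $t$ or below. Let $Z_t$ consist of the variables of $p_t$ whose values lie in the bag of $t$. We show from the bottom up that this bag satisfies $D_{p_t,Z_t}$ under the match whenever $p_t\neq\emptyset$.

Take the fact obtained at each child, and project it to the variables whose values also lie in the bag of $t$. By compatibility the projected fact holds at $t$. Now merge these facts with those for the atoms assigned to $t$. By connectedness, a variable shared by two of the parts has its value in the bag of $t$, so the last rule applies.

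At the root we obtain $D_{q,\emptyset}$, a contradiction. Thus Lemma~\ref{lem:frames} holds. The remaining arguments use only that there are finitely many bags and that they can be computed.\qed
\end{proof}

\section{Existence and Length of Local Proofs}\label{sec:local}

\subsection{Local proofs and alternating chains}

In this subsection $A$ and $B$ are arbitrary sentences.

\begin{definition}
A \emph{chain} of length $m$ is a sequence of $\sigma$-structures $M_1\subseteq\dots\subseteq M_m$, each a substructure of the next, such that $M_i$ expands to a model of $A$ for odd $i$ and to a model of $B$ for even $i$.
\end{definition}

\begin{lemma}\label{lem:chain}
The following are equivalent:
(a)~there is a local refutation;
(b)~there is an alternation-free interpolant;
(c)~the length of chains is bounded.
Moreover, if an interpolant is a Boolean combination of $s$ universal sentences, then chains have length at most $s+1$.
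\end{lemma}
\begin{proof}
Theorem~\ref{thm:gks} shows that (a) implies (b). Along a chain, an interpolant changes its truth value at every step, whereas a universal sentence changes at most once. This gives the bound $s+1$, so (b) implies (c).

Suppose that (a) fails. Let $\Delta$ be the set of clauses over $\sigma$ that have a derivation by local inferences. By compactness, every clause over $\sigma$ entailed by $\mathcal C_A\cup\Delta$ belongs to $\Delta$. In particular $\mathcal C_A\cup\Delta$ is satisfiable.

Every $\sigma$-structure $M\vDash\Delta$ embeds into a model of $\mathcal C_A\cup\Delta$. Otherwise $\mathcal C_A\cup\Delta$ would refute a finite part of the diagram of $M$, which gives a clause of $\Delta$ that is false in $M$. The same holds for $B$. Alternating between the two sides produces chains of every length, so (c) fails.\qed
\end{proof}

\begin{corollary}
For guarded sentences, and for sentences with guarded negation, it is decidable whether a local refutation exists.
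\end{corollary}

\subsection{Effectively propositional sentences}

An \emph{EPR} sentence has a prefix $\exists^*\forall^*$. It may contain constants and equality, but no other function symbols. We replace the existential variables by local constants, and make sure that each side has a constant. Both sides are then universal. Let $N$ be the size of the input, and let $r\ge2$ bound the arities.

We encode chains by sets $\Psi(T)$ of propositional constraints, where $T$ is a finite set of integers called \emph{stages}. Each stage $t$ has two \emph{layers} $(t,A)<(t,B)$, and layers are ordered lexicographically. A \emph{point} is a pair $(\ell,c)$ of a layer $\ell$ and a constant $c$ of its side. There are two kinds of propositional variables:
\begin{itemize}
\item $P(\bar e)$, where $P$ is a global predicate or a symbol $\approx$ standing for equality, and $\bar e$ is a tuple of points;
\item $P^\ell(\bar e)$, where $P$ is a local predicate of the side of $\ell$, and the points $\bar e$ have layers at most $\ell$.
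\end{itemize}
For every layer $\ell$, the set $\Psi(T)$ contains all instances of the matrix of its side, and of the equality axioms for the predicates of that side. In these instances the variables range over the points of layer at most $\ell$. A constant $c$ becomes $(\ell,c)$, equality becomes $\approx$, and a local predicate $P$ becomes $P^\ell$. In addition, $\Psi(T)$ contains $(\ell,c)\approx(\ell',c)$ for all layers $\ell,\ell'$ and all global constants $c$.

Then $\Psi(T)$ is satisfiable if and only if there is a chain of length $2|T|$. Given a chain, let $(\ell,c)$ denote the value of $c$ in an expansion of the structure at layer $\ell$. Conversely, given a solution, take at layer $\ell$ the points of layer at most $\ell$, modulo $\approx$.

A variable mentions at most $r+1$ stages. A constraint mentions at most $d=\max(N,2r)+1$ stages. Call a solution \emph{uniform} if the value of a variable does not change when the stages it mentions are moved in an order-preserving way.

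\begin{lemma}\label{lem:uniform}
If $\Psi(\{1,\dots,d\})$ has a uniform solution, then there are chains of every length. Otherwise, for some $m\le\exp_{O(r)}(N)$, there is no chain of length $m$.
\end{lemma}
\begin{proof}
A uniform solution extends uniformly to any larger $T$. Every constraint of $\Psi(T)$ is an order-isomorphic copy of a constraint on $\{1,\dots,d\}$, so the extension is a solution.

Conversely, take any solution of $\Psi(T)$. Colour each set of $r+1$ stages by the values of all variables that mention only these stages, after renaming the stages to $1,\dots,r+1$ in order. The number of colours is at most doubly exponential in a polynomial of $N$. If $|T|$ exceeds a bound $\exp_{O(r)}(N)$, Ramsey's theorem gives a homogeneous set of $d+r$ stages.

Every nonempty set of at most $r+1$ among the first $d$ of these stages is an initial segment of an $(r+1)$-subset of the homogeneous set. So the solution is uniform on these $d$ stages.\qed
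\end{proof}

\begin{theorem}\label{thm:epr}
Let $A,B$ range over EPR sentences.
\begin{enumerate}
\item The existence of a local refutation, equivalently of an alternation-free interpolant, is \textsc{coNExpTime}-complete.
\item If an alternation-free interpolant exists, then there is one of size $\exp_{O(r)}(N)$.
\item The least alternation level of an interpolant is computable.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Lemmas~\ref{lem:chain} and~\ref{lem:uniform}, there is no local refutation exactly when $\Psi(\{1,\dots,d\})$ has a uniform solution. This set has exponential size, so a solution can be guessed and checked in exponential time. For $B=\top$ the problem is unsatisfiability of $A$, and EPR satisfiability is \textsc{NExpTime}-hard~\cite{Lewis}.

2. Take $m$ from Lemma~\ref{lem:uniform}. Let $k$ be $m$ times the total number of constants. The \emph{profile} of a model is the set of isomorphism types of its $\sigma$-substructures with at most $k$ elements.

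Suppose that $M\vDash A$ and $M'\vDash B$ have the same profile. Start with the values of the constants in $M$. Copy this $\sigma$-substructure into $M'$ and add the values of the constants there. Copy the result back into $M$, add the values of the constants, and continue. Since both sides are universal, this builds a chain of length $m$, a contradiction.

So the statement ``the profile is that of some model of $A$'' is an interpolant. Each isomorphism type is described by an existential sentence, so this interpolant is alternation-free. Its size is at most doubly exponential in a polynomial of $Nk^r$.

3. By Lemma~\ref{lem:compact} and the method of diagrams, a $\Sigma_1$ interpolant exists exactly when there is no chain of length $2$. This means that $\Psi(\{1\})$ is unsatisfiable. The case $\Pi_1$ is symmetric, and $\Bool_1$ is part~1.

It remains to see that $\Sigma_2$, and by symmetry $\Pi_2$, always suffices when $A\land B$ is unsatisfiable. Let the variables $\bar x$ and $\bar y$ stand for the local constants of $A$ and of $B$. Let $\theta(\bar x,\bar y)$ say that the $\sigma$-structure on $\bar x$, $\bar y$ and the global constants expands to a model of $A$ in which $\bar x$ interprets the local constants. There are finitely many atomic types, so $\theta$ can be taken quantifier-free. Then $A\vDash\exists\bar x\forall\bar y\,\theta$. A model of $B$ satisfying this sentence would have a substructure that expands to a model of $A\land B$.\qed
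\end{proof}

\subsection{The price of locality}

The tower in Theorem~\ref{thm:epr} cannot be avoided.

\begin{theorem}\label{thm:tower}
For every $k\ge2$ there are EPR clause sets $A_k,B_k$, with $O(k)$ symbols and arity $k$, such that:
\begin{enumerate}
\item they have a refutation by resolution and paramodulation, and a $\Sigma_2$ interpolant, both of size independent of $k$;
\item they have a local refutation;
\item every local refutation has at least $\exp_k(1)$ clauses, and every alternation-free interpolant has size at least $\exp_k(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S_k$ say that $<$ is a strict linear order, that every $k$-tuple satisfies one of the predicates $C_1,\dots,C_8$, and that for $i=1,\dots,8$,
\[
x_0<\dots<x_k\;\to\;\neg C_i(x_0,\dots,x_{k-1})\lor\neg C_i(x_1,\dots,x_k).
\]
With local constants $a$ and $b$, put
\[
A_k=S_k\cup\{x<a\lor x=a,\;Q(a)\},\qquad B_k=S_k\cup\{x<b\lor x=b,\;\neg Q(b)\}.
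\]

1. Asymmetry of $<$ and the two maximality clauses give $a=b$, which contradicts $Q(a)$ and $\neg Q(b)$. The sentence $\exists z\,(Q(z)\land\forall x(x<z\lor x=z))$ is an interpolant.

2. Consecutive structures of a chain have maxima that differ on $Q$. So the maxima increase strictly, and a chain of length $m$ ends in a model of $S_k$ with at least $m$ elements. By Ramsey's theorem the models of $S_k$ have bounded size. Now apply Lemma~\ref{lem:chain}.

3. Put $g_1=8$ and $g_{j+1}=2^{g_j/2}$. By induction, $g_j\ge4\exp_j(1)$. Call a colouring $f$ of the increasing $j$-tuples from $\{1,\dots,g_k\}$ \emph{proper} if $f(x_0,\dots,x_{j-1})\neq f(x_1,\dots,x_j)$ whenever $x_0<\dots<x_j$. For $j=1$ the identity is proper and uses $g_k$ colours.

We reduce the number of colours by the method of Cole and Vishkin~\cite{CV}. Let $f$ be proper on $j$-tuples, with $e$-bit strings as colours. Given $x_0<\dots<x_j$, let $i$ be the first position at which $f(x_0,\dots,x_{j-1})$ and $f(x_1,\dots,x_j)$ differ. Colour this $(j+1)$-tuple by $i$ together with the $i$-th bit of $f(x_0,\dots,x_{j-1})$. This uses $2e$ colours. It is proper, because if the next shifted tuple selects the same position $i$, then it records the opposite bit.

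After $k-1$ steps we have a proper colouring of the $k$-tuples with $g_1=8$ colours. Colouring the other tuples arbitrarily gives a model of $S_k$ on $\{1,\dots,g_k\}$. Let $Q$ hold at the odd numbers. The initial segments then form a chain of length $g_k$. By Lemma~\ref{lem:chain}, every alternation-free interpolant involves at least $g_k-1$ universal sentences. By Theorem~\ref{thm:gks}, every local refutation has at least that many clauses.\qed
\end{proof}

\section{Discussion and Related Work}\label{sec:related}

The closest work on local proofs is~\cite{GKS,HKV12,KV17}. The first two papers optimise the interpolant within one given proof, whereas Corollary~\ref{cor:least} optimises alternation over all interpolants. Theorem~\ref{thm:tower} complements the linear bound of~\cite{GKS}. Extraction is cheap, but the local proof it starts from can be non-elementarily longer than an unrestricted one. Kov\'acs and Voronkov~\cite{KV17} show that local refutations need not exist and that alternation is unbounded. Our results decide, for a given input from the fragments considered, what is actually needed.

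McMillan~\cite{McM08} obtains a local calculus that is complete for universal interpolants. Drews and Albarghouthi~\cite{DA16} compute universal, existential and alternation-free interpolants for EPR when these exist. We know of no earlier procedure that also decides the non-existence of an alternation-free one. Note that we decide whether \emph{some} local refutation exists. A particular ordered calculus may still fail to find it.

Deciding whether an interpolant exists in a weaker language is the theme of the survey~\cite{KWZ}. Jung and Wolter~\cite{JW21} decide whether guarded sentences have a \emph{guarded} interpolant, which is a different restriction from ours. For guarded sentences, the levels $\Sigma_1$ and $\Pi_1$ reduce to satisfiability by relativisation, as in the {\L}o\'s--Tarski theorem. We are not aware of earlier decision procedures for the higher levels.

The analogous question for regular languages of finite words is the dot-depth problem, whose low levels were settled by Place and Zeitoun~\cite{PZ}. Our proof does not apply there. It relies on the freedom to add successors to a node independently of one another, which a linear order does not offer.

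Several ingredients are classical. Bags and tree unfoldings come from~\cite{ABN,Graedel,BCS}. Conditions (F3)--(F5) describe the nested simulations of Groote and Vaandrager~\cite{GV}. Folds are a relaxed form of Friedman's gap embeddings~\cite{Simpson}. The set $H$ is a filtration, and Lemma~\ref{lem:glue} is in the spirit of finite dualities for tree obstructions~\cite{NT}. The new step is to filter through a finite basis of the unrealisable patterns, and then to rebuild the edges from unfoldings of the quotient.

Alternating chains are the usual tool for Boolean closures; see~\cite{CMM} for regular languages. Uniform solutions go back to Ramsey~\cite{Ramsey}. Non-elementary lower bounds for other syntactic normal forms, in full first-order logic, appear in~\cite{DGKS}.

\section{Conclusion}\label{sec:conclusion}

The least quantifier alternation of an interpolant is computable for guarded, guarded negation and effectively propositional sentences. In all three fragments it is decidable whether a local refutation exists. For EPR we determined the complexity of this problem and showed that the shortest local refutation can be non-elementarily long.

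Our argument for the guarded fragments gives no complexity bound, because it gives no bound on the basis $\mathcal F$. The problem is at least as hard as guarded satisfiability, which is \textsc{2ExpTime}-complete~\cite{Graedel}. Its exact complexity remains open, as does the extension to guarded sentences with local constants.

\end{document}
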